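\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,hmargin={2.25cm,2.25cm},vmargin={2cm,2cm},heightrounded]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ev}{ev}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Rels}[1]{#1\text{-}\mathbf{Rel}}
\newcommand{\Cats}[1]{#1\text{-}\mathbf{Cat}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mU}{\mathbb{U}}
\newcommand{\TV}{(\mT,V)}
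\newcommand{\hT}{\widehat{T}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}

\begin{document}

\title{Locally cartesian closed exact completions in topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the exact completion of $\Cats{\TV}$ is locally cartesian closed
  whenever the quantale $V$ is a Heyting algebra and the lax extension of $\mT$
  preserves precomposition with converses of maps. The second condition holds
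  for every topological theory, strict or not, and injective objects need not be
  exponentiable. For a class of extensions containing that of the identity monad
  both conditions are also necessary. We further exhibit a flat extension of a
  cartesian monad to relations for which the exact completion is not even
  cartesian closed.
\end{abstract}

\maketitle

\section{Introduction}

The category $\Top$ of topological spaces has too few exponentials, but it has
all \emph{weak} exponentials, and its exact completion is cartesian closed
\cite{Ros99} and even locally cartesian closed \cite{BCRS98,CR00}. The passage
from the weak structure to the strong one is governed by the following theorem
of Carboni and Rosolini (\cite[Theorem~3.3]{CR00}; see also \cite{Emm18}).

\begin{theorem}\label{th:base}
  The exact completion $\catC_\ex$ of a finitely complete category $\catC$ is
  locally cartesian closed if, and only if, $\catC$ is weakly locally cartesian
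  closed.
\end{theorem}

Clementino, Hofmann and Ribeiro \cite{CHR18} carried Rosick\'y's argument from
$\Top$ to the categories $\Cats{\TV}$, where $\mT$ is a monad on $\Set$ and $V$
is a commutative quantale which is a Heyting algebra. They prove that
$\Cats{\TV}$ is weakly cartesian closed when the lax extension of $\mT$ comes
from a strict topological theory satisfying four further conditions
\cite[Assumptions~5.5 and Theorem~6.3]{CHR18}. Ribeiro \cite{Rib18} obtained
weak local cartesian closedness in the same situation. Both proofs embed each
object into an injective one and need injective objects to be exponentiable.
This is a real restriction: for the identity monad it amounts to
\begin{equation}\label{eq:inj}
  w\wedge(u\otimes v)=\bigvee\{u'\otimes v'\mid u'\le u,\ v'\le v,\ u'\otimes v'\le w\}
\end{equation}
for all $u,v,w\in V$ \cite[Theorem~5.3]{HR13}, which fails for some quantale
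structures on $[0,1]$. The method also leaves out probabilistic approach spaces,
for which a suitable theory is not known (see \cite[Section~7]{CHR18}).

In this paper we use quotients in place of injective extensions. We prove that
\emph{$\Cats{\TV}$ is weakly locally cartesian closed whenever $V$ is a Heyting
algebra and the lax extension $\hT$ is right-whiskering}, that is,
$\hT(r\cdot f^\circ)=\hT r\cdot(Tf)^\circ$ for all $V$-relations $r$ and maps
$f$ (Theorem~\ref{th:main}). Every topological theory is right-whiskering.
Hence the four conditions of \cite{CHR18} can be removed, and so can strictness.
We do not assume commutativity of $V$, flatness of $\hT$ or a Beck--Chevalley
condition on $\mT$ either.

One would like to go on and remove the condition on $\hT$ as well, at least for
the flat extensions which form the general setting of \cite[Section~2]{CHR18}.
We show that this is impossible: in that setting, even for $V=2$ and a cartesian
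monad, $\Cats{\TV}$ need not be weakly cartesian closed
(Theorem~\ref{th:counter}). Moreover, if $T$ preserves weak pullbacks, $\hT$ is
flat and $e^\circ$ is strictly natural, then our two hypotheses are
\emph{equivalent} to local cartesian closedness of the exact completion
(Theorem~\ref{th:iff}). In particular, for an arbitrary quantale $V$, the exact
completion of $\Cats{V}$ is cartesian closed precisely when $V$ is a Heyting
algebra. We do not obtain a characterisation for all lax extensions; the
converse does not cover the ultrafilter monad, for instance.

The paper is organized as follows. Section~\ref{sec:cat} fixes the setting. In
Section~\ref{sec:small} we construct quotients of bounded size, and in
Section~\ref{sec:wlcc} we turn them into weak dependent products.
Section~\ref{sec:nec} proves the converse, and Section~\ref{sec:counter}
contains the counterexample. The last section treats examples, among them
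topological theories, enriched multicategories and probabilistic approach
spaces.

\section{The category of $\TV$-categories}
\label{sec:cat}

We work in the setting of \cite[Chapter~III]{HST14} and assume the Axiom of
Choice, so that every functor $\Set\to\Set$ preserves surjections. We fix a
\emph{unital quantale $V=(V,\otimes,k)$ with $\bot<k$}, not necessarily
commutative. We say that $V$ is a \emph{Heyting algebra} if $u\wedge-$ preserves
suprema for each $u\in V$; this does not involve $\otimes$.

A \emph{$V$-relation} $r:X\relto Y$ is a map $X\times Y\to V$. They are ordered
pointwise and composed by $(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. A
map $f$ is identified with its graph, which takes the values $k$ and $\bot$, and
$f^\circ$ denotes the converse of the graph. Thus
\[
  (g^\circ\cdot r\cdot f)(x,y)=r(f(x),g(y))
  \qquad\text{and}\qquad
  (r\cdot f^\circ)(x',y)=\bigvee\{r(x,y)\mid f(x)=x'\}.
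\]

We also fix a \emph{monad $\mT=(T,m,e)$ on $\Set$ with a lax extension $\hT$}.
This is a monotone assignment of $\hT r:TX\relto TY$ to each $r:X\relto Y$ such
that
\begin{gather*}
  \hT s\cdot\hT r\le\hT(s\cdot r),\qquad Tf\le\hT f,\qquad (Tf)^\circ\le\hT(f^\circ),\\
  e_Y\cdot r\le\hT r\cdot e_X,\qquad m_Y\cdot\hT\hT r\le\hT r\cdot m_X.
\end{gather*}
Every lax extension satisfies
\begin{equation}\label{eq:maps}
  \hT(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot\hT r\cdot Tf.
\end{equation}
Here $\ge$ is clear, and $\le$ follows by applying $\hT$ to
$g\cdot(g^\circ\cdot r\cdot f)\cdot f^\circ\le r$. The extension is \emph{flat}
if $\hT1_X=1_{TX}$ for all $X$; then $\hT(g^\circ\cdot f)=(Tg)^\circ\cdot Tf$.

For a map $f:X\to X'$ we consider the condition
\begin{equation}\label{eq:W}\tag{W}
  \hT(r\cdot f^\circ)=\hT r\cdot(Tf)^\circ\qquad\text{for all $r:X\relto Y$,}
\end{equation}
in which $\ge$ is automatic. One calls $\hT$ \emph{right-whiskering} if
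\eqref{eq:W} holds for all maps $f$ (see \cite{HST14,CT14}).

A \emph{$\TV$-category} $(X,a)$ is given by a $V$-relation $a:TX\relto X$ with
\[
  k\le a(e_X(x),x)\qquad\text{and}\qquad
  \hT a(\fX,\fx)\otimes a(\fx,x)\le a(m_X(\fX),x),
\]
and a \emph{$\TV$-functor} $f:(X,a)\to(Y,b)$ is a map with
$a(\fx,x)\le b(Tf(\fx),f(x))$. For the identity monad, extended identically,
these are the $V$-categories and $V$-functors of \cite{Law73}. From
$1_X\le a\cdot e_X$ we get
\begin{equation}\label{eq:unitary}
  a\cdot\hT1_X\le a\cdot\hT a\cdot Te_X\le a\cdot m_X\cdot Te_X=a.
\end{equation}
The category $\Cats{\TV}$ is topological over $\Set$, the initial structure for
maps $f_i:X\to(X_i,a_i)$ being $\bigwedge_i f_i^\circ\cdot a_i\cdot Tf_i$
\cite[Section~III.3]{HST14}. So it is complete and cocomplete, the terminal
object has the constant structure $\top$, and a pullback $(Z,c)\times_B(X,a)$ is
the pullback of sets with the structure
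\[
  (c\sqcap a)(\fv,(z,x))=c(T\pi_Z(\fv),z)\wedge a(T\pi_X(\fv),x).
\]

Let $f:X\to B$ and $g:Y\to X$ be morphisms in a finitely complete category
$\catC$. By a \emph{candidate} for $(f,g)$ we mean an object $Z$ over $B$
together with a morphism $h:Z\times_BX\to Y$ such that $g\cdot h=\pi_X$. It
\emph{factors through} a candidate $(Z',h')$ if $h=h'\cdot(q\times1_X)$ for some
$q:Z\to Z'$ over $B$. A \emph{weak dependent product} of $g$ along $f$ is a
candidate $(E,\ev)$ through which all candidates factor, and $\catC$ is
\emph{weakly locally cartesian closed} if these always exist. The case where
$B=1$ and $g$ is a projection $Y\times X\to X$ gives the \emph{weak exponentials}
$\ev:E\times X\to Y$, whose existence makes $\catC$ \emph{weakly cartesian
closed}. If $\catC_\ex$ is cartesian closed, then $\catC$ is weakly cartesian
closed: the objects of $\catC$ are regular projective in $\catC_\ex$, and any
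cover of $Y^X$ by one of them is a weak exponential.

\section{Small quotients of $\TV$-categories}
\label{sec:small}

A surjective map $\gamma:Z\to G$ pushes the structure $c$ of a $\TV$-category
forward to $\gamma\cdot c\cdot(T\gamma)^\circ$, which is in general not
transitive. We show that $\gamma$ factors through a $\TV$-category which creates
no new convergence over $G$, and whose size is bounded independently of $Z$. The
idea is to record what converges to each point, and to repeat this countably
often. It is modelled on the approximation of behavioural equivalence along the
final sequence of a functor (see \cite{Wor05}). No finiteness condition on $T$
is needed, because one application of transitivity uses only one further step of
the sequence.

\begin{theorem}\label{th:small}
  Assume that \eqref{eq:W} holds for all surjections. For each set $G$ there is
  a set $\mathcal W(G)$ of $\TV$-categories with the following property. For
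  every $\TV$-category $(Z,c)$ and every surjective map $\gamma:Z\to G$, there
  are $(W,d)\in\mathcal W(G)$, a surjective $\TV$-functor $q:(Z,c)\to(W,d)$ and
  a map $p:W\to G$ such that $p\cdot q=\gamma$ and
  \begin{equation}\label{eq:small}
    d(\fw,q(z))\le\bigvee\{c(\fz,z)\mid\fz\in TZ,\ T\gamma(\fz)=Tp(\fw)\}
  \end{equation}
  for all $\fw\in TW$ and $z\in Z$.
\end{theorem}

\begin{proof}
  The sequences of sets $(G_n)_{n\ge0}$ with $G_0=G$ and
  $G_{n+1}\subseteq V^{TG_n}$ form a set. Let $\mathcal W(G)$ consist of all
  $\TV$-categories whose underlying set is a subset of $\prod_nG_n$ for such a
  sequence.

  Given $(Z,c)$ and $\gamma$, we define surjections $q_n:Z\to G_n$ recursively.
  Put $q_0=\gamma$. Once $q_n$ is defined, put
  \[
    s_n=c\cdot(Tq_n)^\circ:TG_n\relto Z,\qquad q_{n+1}(z)=s_n(-,z)\in V^{TG_n},
  \]
  and let $G_{n+1}$ be the image of $q_{n+1}$. With the $V$-relation
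  $\ev_n:TG_n\relto G_{n+1}$ given by $\ev_n(\fg,\varphi)=\varphi(\fg)$, we have
  $s_n=q_{n+1}^\circ\cdot\ev_n$. Let $q:Z\to W$ be the corestriction of
  $\langle q_n\rangle_n:Z\to\prod_nG_n$ to its image, let $p_n:W\to G_n$ be the
  projections, and put $p=p_0$. We define
  \[
    d=\bigwedge_{n\ge0}p_{n+1}^\circ\cdot\ev_n\cdot Tp_n,
    \qquad\text{so that}\qquad
    d(\fw,q(z))=\bigwedge_{n\ge0}s_n(Tp_n(\fw),z).
  \]
  The term with $n=0$ gives \eqref{eq:small}. Since
  $c(\fz,z)\le s_n(Tq_n(\fz),z)$ for all $n$, we have
  $c(\fz,z)\le d(Tq(\fz),q(z))$. As $q$ is surjective, this also shows that $d$
  is reflexive.

  To prove transitivity, let $\fW\in TTW$, $\fw\in TW$, $z\in Z$ and $n\ge0$,
  and write $\fG=TTp_n(\fW)$ and $\fg=Tp_{n+1}(\fw)$. The $n$-th term in the
  definition of $d$, together with \eqref{eq:maps}, and the $(n+1)$-st term
  give, respectively,
  \[
    \hT d(\fW,\fw)\le\hT\ev_n(\fG,\fg)
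    \qquad\text{and}\qquad
    d(\fw,q(z))\le\bigvee\{c(\fz,z)\mid Tq_{n+1}(\fz)=\fg\}.
  \]
  For each $\fz$ with $Tq_{n+1}(\fz)=\fg$, by \eqref{eq:maps} and by
  \eqref{eq:W} for the surjection $Tq_n$,
  \[
    \hT\ev_n(\fG,\fg)=\hT s_n(\fG,\fz)
    =\bigvee\{\hT c(\fZ,\fz)\mid TTq_n(\fZ)=\fG\}.
  \]
  Consequently,
  \begin{align*}
    \hT d(\fW,\fw)\otimes d(\fw,q(z))
    &\le\bigvee\{\hT c(\fZ,\fz)\otimes c(\fz,z)\mid\fz\in TZ,\ TTq_n(\fZ)=\fG\}\\
    &\le\bigvee\{c(m_Z(\fZ),z)\mid TTq_n(\fZ)=\fG\}&&\text{($c$ is transitive)}\\
    &\le s_n(m_{G_n}(\fG),z)=s_n(Tp_n(m_W(\fW)),z)&&\text{($m$ is natural).}
  \end{align*}
  Taking the infimum over $n$ we obtain
  $\hT d(\fW,\fw)\otimes d(\fw,q(z))\le d(m_W(\fW),q(z))$.
\end{proof}

\section{$\Cats{\TV}$ is weakly locally cartesian closed}
\label{sec:wlcc}

\emph{In this section $V$ is a Heyting algebra.} As in \cite{Ros99} and
\cite{CHR18}, we verify a cosolution set condition and then form a coproduct.
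Both steps use the following lemma, which replaces the Beck--Chevalley
condition.

\begin{lemma}\label{lem:pb}
  Let $(Z,c)$ and $(X,a)$ be $\TV$-categories, and let $\gamma:Z\to G$,
  $G\to B$ and $X\to B$ be maps. Assume that \eqref{eq:W} holds for
  $\gamma'=\gamma\times1_X:Z\times_BX\to G\times_BX$. Then, for all
  $\fu\in T(G\times_BX)$ and $(z,x)\in Z\times_BX$,
  \[
    \bigl(c\cdot(T\gamma)^\circ\bigr)(T\pi_G(\fu),z)\wedge a(T\pi_X(\fu),x)
    \le\bigvee\{(c\sqcap a)(\fv,(z,x))\mid T\gamma'(\fv)=\fu\}.
  \]
\end{lemma}

\begin{proof}
  We have $\gamma^\circ\cdot\pi_G=\pi_Z\cdot\gamma'^\circ$, because $\gamma'$ is
  the pullback of $\gamma$ along $\pi_G$. By \eqref{eq:W}, \eqref{eq:maps} and
  \eqref{eq:unitary},
  \[
    c\cdot(T\gamma)^\circ\cdot T\pi_G\le c\cdot\hT(\pi_Z\cdot\gamma'^\circ)
    =c\cdot\hT1_Z\cdot T\pi_Z\cdot(T\gamma')^\circ
    \le c\cdot T\pi_Z\cdot(T\gamma')^\circ.
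  \]
  Evaluate at $(\fu,z)$ and distribute $a(T\pi_X(\fu),x)$ over the supremum on
  the right. The claim follows, since $T\gamma'(\fv)=\fu$ implies
  $T\pi_X(\fv)=T\pi_X(\fu)$.
\end{proof}

\begin{proposition}\label{prop:cosol}
  Assume that \eqref{eq:W} holds for all surjections. For $\TV$-functors
  $f:X\to B$ and $g:Y\to X$, there is a set of candidates for $(f,g)$ such that
  every candidate factors through one of them.
\end{proposition}

\begin{proof}
  Write $a$, $b$ and $b'$ for the structures of $X$, $B$ and $Y$. Let $F$ be the
  set of pairs $(y_0,\varphi)$ with $y_0\in B$ and $\varphi$ a map
  $f^{-1}(y_0)\to Y$. We take all candidates whose object lies in
  $\mathcal W(G)$ for some $G\subseteq F$; they form a set.

  Let $(Z,c)$, with $j:Z\to B$ and $h:Z\times_BX\to Y$, be a candidate. Let
  $\gamma:Z\to G$ be the corestriction of the map
  \[
    Z\to F,\qquad z\mapsto(j(z),h(z,-))
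  \]
  to its image. With the first projection $\beta:G\to B$ and the evaluation map
  $\varepsilon:G\times_BX\to Y$, we have $j=\beta\cdot\gamma$ and
  $h=\varepsilon\cdot\gamma'$, where $\gamma'=\gamma\times1_X$ is surjective.
  Choose $(W,d)$, $q$ and $p$ as in Theorem~\ref{th:small}. The map
  $\beta\cdot p:W\to B$ is a $\TV$-functor: if $T\gamma(\fz)=Tp(\fw)$, then
  $c(\fz,z)\le b(T(\beta\cdot p)(\fw),j(z))$, and \eqref{eq:small} applies.

  Put $h'=\varepsilon\cdot(p\times1_X):W\times_BX\to Y$. Then
  $h'\cdot(q\times1_X)=h$, and $g\cdot h'=\pi_X$ because $q\times1_X$ is
  surjective. It remains to see that $h'$ is a $\TV$-functor. Let
  $\fw\in T(W\times_BX)$ and $(q(z),x)\in W\times_BX$, and put
  $\fu=T(p\times1_X)(\fw)$. Then
  \begin{align*}
    (d\sqcap a)(\fw,(q(z),x))
    &\le\bigl(c\cdot(T\gamma)^\circ\bigr)(T\pi_G(\fu),z)\wedge a(T\pi_X(\fu),x)
    &&\text{(by \eqref{eq:small})}\\
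    &\le\bigvee\{(c\sqcap a)(\fv,(z,x))\mid T\gamma'(\fv)=\fu\}
    &&\text{(by Lemma~\ref{lem:pb})}\\
    &\le b'(T\varepsilon(\fu),h(z,x))
    &&\text{($h$ is a $\TV$-functor)}\\
    &=b'(Th'(\fw),h'(q(z),x)).&&\qedhere
  \end{align*}
\end{proof}

Universality of coproducts in categories of lax algebras goes back to
\cite{MST06}. We include a proof under our hypotheses.

\begin{proposition}\label{prop:coprod}
  If $\hT$ is right-whiskering, then pulling back along any $\TV$-functor
  $(X,a)\to B$ preserves coproducts.
\end{proposition}

\begin{proof}
  Let $Z$ be the disjoint union of $\TV$-categories $(Z_i,c_i)$, with injections
  $\iota_i$, and define $c:TZ\relto Z$ by
  $\iota_i^\circ\cdot c=c_i\cdot(T\iota_i)^\circ$ for all $i$. It is reflexive,
  and it is transitive since, by \eqref{eq:maps} and \eqref{eq:W},
  \begin{multline*}
    \iota_i^\circ\cdot c\cdot\hT c
    =c_i\cdot\hT(\iota_i^\circ\cdot c)
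    =c_i\cdot\hT c_i\cdot(TT\iota_i)^\circ\\
    \le c_i\cdot m_{Z_i}\cdot(TT\iota_i)^\circ
    \le c_i\cdot(T\iota_i)^\circ\cdot m_Z=\iota_i^\circ\cdot c\cdot m_Z.
  \end{multline*}
  A map out of $(Z,c)$ is a $\TV$-functor exactly when its restrictions to the
  $Z_i$ are, so $(Z,c)$ is the coproduct. Now let $Z$ lie over $B$. The
  comparison $\coprod_i(Z_i\times_BX)\to Z\times_BX$ is a bijective
  $\TV$-functor. By the description of coproducts just given,
  Lemma~\ref{lem:pb} with $\gamma=\iota_i$ says that its inverse is a
  $\TV$-functor.
\end{proof}

\begin{theorem}\label{th:main}
  If $V$ is a Heyting algebra and $\hT$ is right-whiskering, then $\Cats{\TV}$
  is weakly locally cartesian closed, and its exact completion is locally
  cartesian closed.
\end{theorem}

\begin{proof}
  Let $(W_i,h_i)_{i\in I}$ be a set of candidates as in
  Proposition~\ref{prop:cosol}, and put $E=\coprod_iW_i$. By
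  Proposition~\ref{prop:coprod} the $h_i$ induce a $\TV$-functor
  $\ev:E\times_BX\cong\coprod_i(W_i\times_BX)\to Y$. Each $(W_i,h_i)$, and hence
  every candidate, factors through $(E,\ev)$. The second assertion follows from
  Theorem~\ref{th:base}.
\end{proof}

For the free completion $\mathcal P\catC$ of $\catC$ under small colimits, the
coproduct step is not needed. If $\catC$ is complete, then $\mathcal P\catC$ is
cartesian closed provided that each presheaf $\catC(-\times X,Y)$ is a small
colimit of representables \cite[Proposition~1]{Ros99}, and in that case it is
locally cartesian closed \cite{AR18}.

\begin{corollary}\label{cor:free}
  If $V$ is a Heyting algebra and \eqref{eq:W} holds for all surjections, then
  $\mathcal P(\Cats{\TV})$ is locally cartesian closed.
\end{corollary}

\begin{proof}
  Write $\catC=\Cats{\TV}$. Proposition~\ref{prop:cosol} with $B=1$ provides
  $\TV$-functors $h_i:W_i\times X\to Y$, $i\in I$, which induce an epimorphism
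  of presheaves $\coprod_i\catC(-,W_i)\to\catC(-\times X,Y)$. Its kernel pair is
  $\coprod_{i,j}\catC(-,W_{ij})$, where
  $W_{ij}=\{(w,w')\mid h_i(w,-)=h_j(w',-)\}$ carries the structure induced by
  $W_i\times W_j$. Hence $\catC(-\times X,Y)$ is a small colimit of
  representables.
\end{proof}

\section{Necessity of the hypotheses}
\label{sec:nec}

We now prove a converse of Theorem~\ref{th:main}. We no longer suppose that $V$
is a Heyting algebra, and instead impose the following conditions, \emph{which
hold throughout this section}.

\begin{assumptions}\label{ass}
  The functor $T$ preserves weak pullbacks, $\hT$ is flat, and
  \begin{equation}\label{eq:U}\tag{U}
    e_Y^\circ\cdot\hT r=r\cdot e_X^\circ\qquad\text{for all $r:X\relto Y$.}
  \end{equation}
\end{assumptions}

They are satisfied by the identity monad, and by the extensions of the free
monoid monad and of the monads $-\times H$ considered in \cite{CHR18}. Since $T$
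preserves injections and inverse images, we regard $TA$ as a subset of $TX$ for
$A\subseteq X$, and $Tf(\fx)\in TA'$ implies $\fx\in T(f^{-1}A')$. Applying
\eqref{eq:U} to a map $f$ shows:
\begin{equation}\label{eq:cart}
  \text{if $Tf(\fx)=e_Y(y)$, then $\fx=e_X(x)$ for some $x$ with $f(x)=y$.}
\end{equation}
The case $X=1$ shows that $e_Y$ is injective. In the $V$-categories below, all
values that are not specified are $k$ on the diagonal and $\bot$ elsewhere.

\begin{proposition}\label{prop:heyting}
  If $\Cats{\TV}$ is weakly cartesian closed, then $V$ is a Heyting algebra.
\end{proposition}

\begin{proof}
  We regard a $V$-category $(N,n)$ as the $\TV$-category $(N,n\cdot e_N^\circ)$.
  This structure is transitive because, by \eqref{eq:U},
  \[
    n\cdot e_N^\circ\cdot\hT(n\cdot e_N^\circ)
    =n\cdot n\cdot e_N^\circ\cdot e_{TN}^\circ\le n\cdot e_N^\circ\cdot m_N.
  \]
  In this way $V$-functors become $\TV$-functors, and binary products are
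  preserved by \eqref{eq:cart}.

  Let $u\in V$, let $(v_i)_{i\in I}$ be a non-empty family in $V$, and put
  $w=\bigvee_i(v_i\wedge u)$. Consider $X=\{0,1\}$ with $a(0,1)=u$, and
  $Y=\{0,1\}^2$ with
  \[
    b((0,j),(1,j))=\bigvee_i(v_i\wedge k),\qquad b((j,0),(j,1))=u\wedge k,\qquad
    b((0,0),(1,1))=w
  \]
  for $j=0,1$. Then $b$ is transitive, since the product of $v_i\wedge k$ and
  $u\wedge k$, in either order, is below $v_i\wedge u$. Let $(E,d)$, with
  $\ev:E\times X\to Y$, be a weak exponential. Choose a set $S$ with
  $|S|>|E\times I|$, and let $Z=S+I^S$ be the $V$-category with
  $c(s,\sigma)=v_{\sigma(s)}$ for $s\in S$ and $\sigma\in I^S$. The map
  $h:Z\times X\to Y$ with $h(s,j)=(0,j)$ and $h(\sigma,j)=(1,j)$ is a
  $V$-functor, so $h=\ev\cdot(q\times1_X)$ for a $\TV$-functor $q:Z\to E$.

  By the choice of $S$, the map $q$ is constant, with value $\epsilon$ say, on a
  subset $S'\subseteq S$ with $|S'|>|I|$. Choose $\sigma\in I^S$ with
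  $\sigma(S')=I$. Then $\bigvee_iv_i\le d(e_E(\epsilon),q(\sigma))$.
  Functoriality of $\ev$ at $e_{E\times X}(\epsilon,0)$ and $(q(\sigma),1)$ now
  gives $(\bigvee_iv_i)\wedge u\le b((0,0),(1,1))=w$.
\end{proof}

To test \eqref{eq:W} we adjoin a limit point to a $V$-category.

\begin{lemma}\label{lem:cone}
  Let $(N,n)$ be a $V$-category and $\varphi:TN\to V$ a map. There is a
  $\TV$-category structure $c$ on $N+\{t\}$ such that
  \[
    c(e(y),z)=n(y,z)\qquad\text{and}\qquad
    c(\fn,t)=\bigvee_{\fn'\in TN}\hT n(\fn,\fn')\otimes\varphi(\fn')
  \]
  for $y,z\in N$ and $\fn\in TN$. For $n=1_N$ it is given by $c(e(z),z)=k$ for
  all $z\in N+\{t\}$, $c(\fn,t)=\varphi(\fn)$ for $\fn\in TN$, and $\bot$
  otherwise.
\end{lemma}

In the case $n=1_N$ we denote this $\TV$-category by $N_\varphi$.

\begin{proof}
  Write $C=N+\{t\}$, with inclusions $\iota:N\to C$ and $t:1\to C$. Let $n'$ be
  the $V$-category structure on $C$ which extends $n$ and leaves $t$ isolated,
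  and put $s=n\cdot\iota^\circ:C\relto N$. Regarding $\varphi$ as a $V$-relation
  $TN\relto1$, we define
  \[
    c=(n'\cdot e_C^\circ)\vee(t\cdot\varphi\cdot\hT s).
  \]
  The stated formulas follow from $\hT s\cdot T\iota=\hT n$, from
  $e_C(t)\notin TN$ and, for $n=1_N$, from $\hT s=(T\iota)^\circ$. Clearly $c$
  is reflexive. We have $n'\cdot c=c$ and $s\cdot c=s\cdot e_C^\circ$, so
  \eqref{eq:U} and \eqref{eq:maps} give
  \begin{align*}
    n'\cdot e_C^\circ\cdot\hT c&=n'\cdot c\cdot e_{TC}^\circ\le c\cdot m_C,\\
    \hT s\cdot\hT c&\le\hT(s\cdot e_C^\circ)=\hT(e_N^\circ\cdot\hT s)
    =(Te_N)^\circ\cdot\hT\hT s\le m_N\cdot\hT\hT s\le\hT s\cdot m_C.
  \end{align*}
  Hence $c\cdot\hT c\le c\cdot m_C$.
\end{proof}

\begin{lemma}\label{lem:test}
  Let $(E,d)$ be a $\TV$-category, $\rho:X'\relto Y$ a $V$-relation, and
  $w:X'\to E$ and $l:Y\to E$ maps with $\rho\le l^\circ\cdot d\cdot e_E\cdot w$.
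  If $k\le d(Tl(\fy),\epsilon)$, then
  $\hT\rho(\fx',\fy)\le d(Tw(\fx'),\epsilon)$ for all $\fx'\in TX'$.
\end{lemma}

\begin{proof}
  By \eqref{eq:maps}, $\hT\rho(\fx',\fy)\le\hT d(Te_E(Tw(\fx')),Tl(\fy))$. Now
  use transitivity of $d$ and $m_E\cdot Te_E=1_{TE}$.
\end{proof}

\begin{proposition}\label{prop:whisker}
  If $\Cats{\TV}$ is weakly locally cartesian closed, then $\hT$ is
  right-whiskering.
\end{proposition}

\begin{proof}
  The maps satisfying \eqref{eq:W} are closed under composition, so it suffices
  to treat surjections and inclusions $f:X\to X'$. Fix $r:X\relto Y$,
  $\fx'\in TX'$ and $\fy\in TY$, and put
  \[
    v=\hT(r\cdot f^\circ)(\fx',\fy),\qquad
    \varphi=\bigl(\hT r\cdot(Tf)^\circ\bigr)(-,\fy):TX'\to V.
  \]
  We have to show that $v\le\varphi(\fx')$.

  (1) Let $f$ be surjective. Let $B=X'+\{t\}+\{*\}$ carry the constant structure
  $\top$, and let $(E,d)$ be a weak dependent product of the identity map
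  $X'_\varphi\to X'_\top$ along the inclusion $X'_\top\to B$. As a map,
  $\ev:E\times_BX'_\top\to X'_\varphi$ is the second projection.

  Choose a set $S$ with $|S|>|E\times X|$. Put $A=X'\times S$, with projection
  $\pi:A\to X'$, and let $\Sigma$ be the set of maps $\sigma:A\to X$ with
  $f\cdot\sigma=\pi$. Let $N=A+(\Sigma\times Y)$ be the $V$-category with
  \[
    n(\alpha,(\sigma,y))=r(\sigma(\alpha),y)\qquad(\alpha\in A),
  \]
  and write $\iota_\sigma:Y\to N$ for $y\mapsto(\sigma,y)$. Let $(Z,c)$ be the
  $\TV$-category which Lemma~\ref{lem:cone} associates with $(N,n)$ and with the
  map $TN\to V$ that is $k$ at the elements $T\iota_\sigma(\fy)$,
  $\sigma\in\Sigma$, and $\bot$ elsewhere. We map $Z$ to $B$ by $\pi$ on $A$, by
  $*$ on $\Sigma\times Y$ and by $t\mapsto t$. The underlying set of
  $Z\times_BX'_\top$ is then $A+\{t\}$.

  We claim that the projection $\pi+1:Z\times_BX'_\top\to X'_\varphi$ is a
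  $\TV$-functor. The structures of $X'_\top$ and $X'_\varphi$ differ only on
  $TX'\times\{t\}$. If $T(\pi+1)(\fp)\in TX'$, then $\fp\in TA$, and by
  \eqref{eq:maps}
  \[
    c(\fp,t)=\bigvee_{\sigma\in\Sigma}\hT n(\fp,T\iota_\sigma(\fy))
    =\bigvee_{\sigma\in\Sigma}\hT r(T\sigma(\fp),\fy)\le\varphi(T\pi(\fp)).
  \]
  This proves the claim. So $Z$ is a candidate, and there is a $\TV$-functor
  $q:Z\to E$ over $B$.

  For each $x'\in X'$ there is a subset $S_{x'}\subseteq S$ with $|S_{x'}|>|X|$
  on which $q(x',-)$ is constant, with value $w(x')$ say. Since $f$ is
  surjective, some $\sigma\in\Sigma$ maps $\{x'\}\times S_{x'}$ onto
  $f^{-1}(x')$ for every $x'$. With $l=q\cdot\iota_\sigma$, functoriality of $q$
  gives
  \[
    (r\cdot f^\circ)(x',y)\le d(e_E(w(x')),l(y))
    \qquad\text{and}\qquad
    k\le c(T\iota_\sigma(\fy),t)\le d(Tl(\fy),q(t)).
  \]
  By Lemma~\ref{lem:test}, $v\le d(Tw(\fx'),q(t))$. Finally, $w(x')$ lies over
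  $x'$, so that we have a map $\langle w,1\rangle:X'\to E\times_BX'_\top$.
  Functoriality of $\ev$ at $T\langle w,1\rangle(\fx')$ and $(q(t),t)$ yields
  $d(Tw(\fx'),q(t))\wedge\top\le\varphi(\fx')$.

  (2) Let $f$ be an inclusion. If $\fx'\in TX$, then
  $v=\hT r(\fx',\fy)\le\varphi(\fx')$ by \eqref{eq:maps}, because
  $r\cdot f^\circ\cdot f=r$. Suppose that $\fx'\notin TX$; we show that
  $v=\bot$. Let $\psi:TX'\to V$ be $v$ at $\fx'$ and $\bot$ elsewhere. Let
  $D=\{0,1\}$ be the coproduct of two copies of the terminal object, and let
  $\chi:X'_\psi\to D$ be the characteristic map of $X+\{t\}$. It is a
  $\TV$-functor, by Lemma~\ref{lem:test} applied to $\rho=r\cdot f^\circ$,
  $w=\chi|_{X'}$, the constant map $l=1$ and $\epsilon=1$.

  Let $E\to D$ be a weak dependent product of the identity map
  $X'_\bot\to X'_\psi$ along $\chi$. The pullbacks of $\chi$ along the two
  injections $1\to D$ are the fibres $X'\setminus X$ and $X+\{t\}$, with the
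  structures induced by $X'_\psi$. Both inclusions into $X'_\bot$ are
  $\TV$-functors, since $t\notin X'\setminus X$ and $\fx'\notin T(X+\{t\})$.
  Hence both injections are candidates, and lift to $E$. Together the lifts form
  a section of $E\to D$. Pulling it back along $\chi$ and composing with $\ev$,
  we find that the identity map $X'_\psi\to X'_\bot$ is a $\TV$-functor. Thus
  $v=\bot$.
\end{proof}

Combining Propositions~\ref{prop:heyting} and~\ref{prop:whisker} with
Theorems~\ref{th:base} and~\ref{th:main}, we obtain:

\begin{theorem}\label{th:iff}
  Under Assumptions~\ref{ass}, the following assertions are equivalent.
  \begin{enumerate}[(i)]
  \item The exact completion of $\Cats{\TV}$ is locally cartesian closed.
  \item $\Cats{\TV}$ is weakly locally cartesian closed.
  \item $V$ is a Heyting algebra and $\hT$ is right-whiskering.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:vcat}
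  For every quantale $V$, the following assertions are equivalent.
  \begin{enumerate}[(i)]
  \item $V$ is a Heyting algebra.
  \item $\Cats{V}$ is weakly cartesian closed.
  \item $\Cats{V}$ is weakly locally cartesian closed.
  \item The exact completion of $\Cats{V}$ is cartesian closed.
  \item The exact completion of $\Cats{V}$ is locally cartesian closed.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Theorem~\ref{th:iff} gives
  (i)$\Leftrightarrow$(iii)$\Leftrightarrow$(v). The implications
  (v)$\Rightarrow$(iv)$\Rightarrow$(ii) hold in general, and
  (ii)$\Rightarrow$(i) is Proposition~\ref{prop:heyting}.
\end{proof}

Cartesian closedness of $\Cats{V}$ itself is much more restrictive. It was
characterised by Stubbe and Yu \cite{SY25}, whose two-point test objects also
appear in the proof of Proposition~\ref{prop:heyting}.

For $V=2$, recall that the \emph{Barr extension} \cite{Bar70} of a functor
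preserving weak pullbacks sends a relation $g\cdot f^\circ$ to
$Tg\cdot(Tf)^\circ$. It is flat and preserves composition, hence it is
right-whiskering.

\begin{corollary}\label{cor:barr}
  Let $T$ preserve weak pullbacks, let the naturality squares of $e$ be
  pullbacks, and let $\hT$ be any flat lax extension of $\mT$ to $\Rels{2}$. The
  exact completion of $\Cats{(\mT,2)}$ is locally cartesian closed if, and only
  if, $\hT$ is the Barr extension.
\end{corollary}

\begin{proof}
  Let $r:X\relto Y$ and $y\in Y$, and let $\chi:X\to\{0,1\}$ be the
  characteristic map of $\{x\mid x\,r\,y\}$. By \eqref{eq:maps} and flatness,
  $\hT r$ relates $\fx$ to $e_Y(y)$ exactly when $T\chi(\fx)=e(1)$, that is,
  when $\fx=e_X(x)$ for some $x$ with $x\,r\,y$. So \eqref{eq:U} holds and
  Theorem~\ref{th:iff} applies. A flat right-whiskering extension satisfies
  $\hT(g\cdot f^\circ)=Tg\cdot(Tf)^\circ$, and is therefore the Barr extension.
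\end{proof}

\begin{remark}
  Condition \eqref{eq:U} cannot be omitted from Theorem~\ref{th:iff}. Take
  $V=([0,1],\wedge,1)$, and let $j(v)=v$ for $v<\frac12$ and $j(v)=1$ otherwise.
  Then $\hT r(x,y)=j(r(x,y))$ is a flat lax extension of the identity monad. It
  is not right-whiskering, as $j$ does not preserve the supremum of
  $[0,\frac12)$. But its categories are those enriched in the complete chain
  $[0,\frac12)\cup\{1\}$, to which Corollary~\ref{cor:vcat} applies.
\end{remark}

\section{$\Cats{(\mT,2)}$ need not be weakly cartesian closed}
\label{sec:counter}

The general setting of \cite[Section~2]{CHR18} asks that $T$ and $m$ satisfy the
Beck--Chevalley condition and that $\hT$ be flat and commute with transposition.
We show that this does not even give weak exponentials. That functors $(-)^A$
have flat extensions other than the Barr extension is known from the twisted
bisimulations of \cite{GHNSW25}, and we borrow this idea.

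Let $\mT$ be the free monad on one ternary operation. An element of $TX$ is a
finite term: either a leaf $x\in X$, or $\langle\fx_1,\fx_2,\fx_3\rangle$ with
$\fx_i\in TX$. We abbreviate $\langle x,x,x\rangle$ to $[x]$. This monad is
cartesian, that is, $T$ preserves pullbacks and the naturality squares of $e$
and $m$ are pullbacks. For a relation $r:X\relto Y$ we define $\hT r$
recursively. Two leaves are related if they are related by $r$; a leaf and a
compound term are never related; and $\langle\fx_1,\fx_2,\fx_3\rangle$ is
related to $\langle\fy_1,\fy_2,\fy_3\rangle$ if
\[
  \fx_i\,(\hT r)\,\fy_i\text{ for all $i$ (\emph{straight}),}\qquad\text{or}\qquad
  \fx_i\,(\hT r)\,\fy_j\text{ for all $i\ne j$ (\emph{crossed}).}
\]

\begin{lemma}
  $\hT$ is a flat lax extension of $\mT$ which commutes with transposition and
  satisfies \eqref{eq:U}.
\end{lemma}

\begin{proof}
  We argue by induction on terms. Monotonicity and
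  $\hT(r^\circ)=(\hT r)^\circ$ are clear. For
  $\hT s\cdot\hT r\le\hT(s\cdot r)$, note that two straight or two crossed steps
  compose to a straight one, while one of each kind compose to a crossed one.
  For a map $f$, the equations $Tf(\fx_i)=\fy_j$ for all $i\ne j$ force
  $\fy_1=\fy_2=\fy_3$, so the crossed case implies the straight one, and
  $\hT f=Tf$. The clauses for leaves give \eqref{eq:U} and
  $e_Y\cdot r\le\hT r\cdot e_X$. Finally, $\fX\,(\hT\hT r)\,\fY$ implies
  $m_X(\fX)\,(\hT r)\,m_Y(\fY)$: for leaves this is the definition, and $m$
  commutes with $\langle-,-,-\rangle$.
\end{proof}

\begin{theorem}\label{th:counter}
  For this extension, $\Cats{(\mT,2)}$ is not weakly cartesian closed. Hence its
  exact completion is not cartesian closed.
\end{theorem}

\begin{proof}
  We write all structures as $\fx\to x$. In the notation of
  Lemma~\ref{lem:cone}, let $X=\{0\}_\top$ and $Y=\{1,2,3,*\}_\varphi$, where
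  $\varphi$ is true at every term except $\langle[1],[2],[3]\rangle$. Suppose
  that $\ev:E\times X\to Y$ is a weak exponential, and choose a set $S$ with
  $|S|>|E|$.

  For $i=1,2,3$ take disjoint copies $A_i=\{\alpha_i^s\mid s\in S\}$ and
  $B_i=\{\beta_i^s\mid s\in S\}$ of $S$, and put $A=\bigcup_iA_i$. We define a
  relation $R$ by
  \[
    \alpha_i^s\,R\,\beta_j^{s'}\iff i\ne j\ \text{ and }\
    \begin{cases}
      s\ne s'&\text{if $(i,j)=(1,2)$,}\\
      s=s'&\text{otherwise.}
    \end{cases}
  \]
  There is no \emph{hexagon}, by which we mean a choice of $\alpha_i\in A_i$ and
  $\beta_j\in B_j$ with $\alpha_i\,R\,\beta_j$ for all $i\ne j$. Indeed, the
  path $\alpha_1,\beta_3,\alpha_2,\beta_1,\alpha_3,\beta_2$ would force all
  upper indices to agree, contrary to $\alpha_1\,R\,\beta_2$. Put
  \[
    D_j=B_j\cup\{[\alpha]\mid\alpha\in A\setminus A_j\},
  \]
  and equip $Z=A+B_1+B_2+B_3+\{\omega\}$ with the relation $c$ consisting of
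  \[
    z\to z\quad(z\in Z),\qquad[\alpha]\to\beta\quad(\alpha\,R\,\beta),\qquad
    \langle\fz_1,\fz_2,\fz_3\rangle\to\omega\quad(\fz_j\in D_j).
  \]

  We check that $c$ is transitive. Write $\fy\Rightarrow\fz$ if $\fy=m_Z(\fZ)$
  for some $\fZ$ with $\fZ\,(\hT c)\,\fz$. For a leaf $\fz=z$ this means
  $\fy\to z$, and $\fy\Rightarrow[\alpha]$ holds only for $\fy=[\alpha]$. In
  particular, $\fy\Rightarrow\fz\in D_j$ implies $\fy\in D_j$. We must show that
  $\fy\Rightarrow\fz\to z$ implies $\fy\to z$, and the only case left is
  $\fz=\langle\fz_1,\fz_2,\fz_3\rangle$ with $\fz_j\in D_j$ and $z=\omega$. Then
  $\fy=\langle\fy_1,\fy_2,\fy_3\rangle$. In the straight case
  $\fy_j\Rightarrow\fz_j$, so $\fy_j\in D_j$ and $\fy\to\omega$. In the crossed
  case $\fy_i\in\bigcap_{j\ne i}D_j$, so $\fy_i=[\alpha_i]$ with
  $\alpha_i\in A_i$. Each $\fz_j$ then has two distinct
  $\Rightarrow$-predecessors, so it is a leaf $\beta_j\in B_j$, and
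  $\alpha_i\,R\,\beta_j$ for all $i\ne j$. This would be a hexagon, so the
  crossed case does not occur.

  Let $\kappa:Z\to\{1,2,3,*\}$ be $i$ on $A_i$ and $*$ elsewhere, and define
  $h:Z\times X\to Y$ by $h(z,0)=\kappa(z)$ and $h(z,t)=t$. To see that $h$ is a
  $(\mT,2)$-functor, let $\fv\to(z,x)$ in $Z\times X$. If $T\pi_X(\fv)$ is the
  leaf $x$, then $\fv$ is the leaf $(z,x)$ and there is nothing to prove.
  Otherwise $x=t$ and $T\pi_X(\fv)\in T\{0\}$, so that $Th(\fv)=T\kappa(\fz)$
  with $\fz=T\pi_Z(\fv)\to z$. By the definition of $c$, we have
  $T\kappa(\fz)\ne\langle[1],[2],[3]\rangle$, hence $Th(\fv)\to t$.

  Therefore $h=\ev\cdot(q\times1_X)$ for a $(\mT,2)$-functor $q:Z\to E$. Since
  $|S|>|E|$, there are $s\ne s'$ with $q(\alpha_1^s)=q(\alpha_1^{s'})$. Put
  $a_i=q(\alpha_i^s)$ and $b_j=q(\beta_j^s)$. In $E$ we have $[a_i]\to b_j$ for
  all $i\ne j$, where for $(i,j)=(1,2)$ we use $\alpha_1^{s'}\,R\,\beta_2^s$.
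  Moreover $\langle b_1,b_2,b_3\rangle\to q(\omega)$. Transitivity, with a
  crossed step, gives $\langle[a_1],[a_2],[a_3]\rangle\to q(\omega)$, and so
  \[
    \langle[(a_1,0)],[(a_2,0)],[(a_3,0)]\rangle\to(q(\omega),t)
  \]
  in $E\times X$. Applying $\ev$ we get $\langle[1],[2],[3]\rangle\to t$ in $Y$,
  a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

We begin with the setting of \cite{CHR18}. A \emph{topological theory}
\cite{Hof07} has as part of its data a map $\xi:TV\to V$, and the associated lax
extension is
\[
  T_\xi r(\fx,\fy)=\bigvee\{\xi(Tr(\fw))\mid\fw\in T(X\times Y),\
  T\pi_X(\fw)=\fx,\ T\pi_Y(\fw)=\fy\},
\]
where $Tr$ is the image under $T$ of the map $r:X\times Y\to V$. For
$\varphi:X\to V$ and $f:X\to X'$, put
$f_!\varphi(x')=\bigvee\{\varphi(x)\mid f(x)=x'\}$. One of the axioms of a
topological theory, strict or not, is the naturality condition
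\begin{equation}\label{eq:Q}
  \xi\cdot T(f_!\varphi)=(Tf)_!(\xi\cdot T\varphi)\qquad\text{for all $f$ and $\varphi$.}
\end{equation}
For the relation between such maps $\xi$ and whiskering conditions in general,
see \cite{CT14}.

\begin{theorem}\label{th:theory}
  For every topological theory $(\mT,V,\xi)$ in which $V$ is a Heyting algebra,
  the exact completion of $\Cats{\TV}$ is locally cartesian closed.
\end{theorem}

\begin{proof}
  As a map, $r\cdot f^\circ$ is $(f\times1_Y)_!\,r$. So, by \eqref{eq:Q},
  \[
    T_\xi(r\cdot f^\circ)(\fx',\fy)=\bigvee\{\xi(Tr(\fw))\mid\fw\in T(X\times Y),\
    Tf(T\pi_X(\fw))=\fx',\ T\pi_Y(\fw)=\fy\},
  \]
  which is $(T_\xi r\cdot(Tf)^\circ)(\fx',\fy)$. Now apply
  Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
  The remaining axioms of a strict theory do not suffice without \eqref{eq:Q}.
  Let $H=\{1,\theta\}$ be the monoid with $\theta^2=\theta$, let $T=-\times H$,
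  and let $V$ be the four-element Boolean algebra with $\otimes=\wedge$. Put
  $\xi(v,1)=v$, $\xi(\top,\theta)=\top$, and $\xi(v,\theta)=\bot$ for
  $v\ne\top$. Then $\xi$ is a $\mT$-algebra structure for which $\wedge$ and
  $\top$ are homomorphisms, and $T_\xi$ is a lax extension satisfying
  Assumptions~\ref{ass}. But $\xi(-,\theta)$ does not preserve the join of the
  two atoms, so \eqref{eq:W} fails for the map $\{0,1\}\to1$. By
  Theorem~\ref{th:iff}, $\Cats{\TV}$ is not weakly locally cartesian closed.
\end{remark}

For the identity monad, Corollary~\ref{cor:vcat} shows that \emph{the exact
completion of $\Cats{[0,1]}$ is locally cartesian closed for every quantale
structure on $[0,1]$}, whereas \cite{CHR18} treats the continuous ones with unit
$1$. An instance is the nilpotent minimum, where $u\otimes v=\min(u,v)$ if
$u+v>1$ and $u\otimes v=0$ otherwise. For $u=v=\frac35$ and $w=\frac15$, the two
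sides of \eqref{eq:inj} are $\frac15$ and $0$. So here some injective
$V$-category is not exponentiable, and the methods of \cite{CHR18,Rib18} do not
apply. The corollary also covers non-commutative quantales, such as the powerset
of any monoid.

For the free monoid monad $\mathbb W$ and a commutative quantale $V$, the map
$\xi(v_1,\dots,v_n)=v_1\otimes\dots\otimes v_n$ defines a topological theory
\cite{Hof07} which satisfies Assumptions~\ref{ass}. By
Theorem~\ref{th:theory} and Proposition~\ref{prop:heyting}, \emph{the category
$\Cats{(\mathbb W,V)}$ of multi-$V$-categories has a (locally) cartesian closed
exact completion if, and only if, $V$ is a Heyting algebra}. The result of
\cite{CHR18} for this monad requires $\otimes=\wedge$.

Next, let $\mU$ be the ultrafilter monad and let $V$ be completely distributive.
Thus every $v\in V$ is the supremum of the elements $u\ll v$, where $u\ll v$
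means that each subset of $V$ with supremum above $v$ has an element above $u$.
Such a $V$ is a Heyting algebra. We use the lax extension
\[
  \widehat Ur(\fx,\fy)=\bigwedge_{A\in\fx,\,B\in\fy}\ \bigvee_{x\in A,\,y\in B}r(x,y).
\]
Lai and Tholen \cite{LT16} show that $\Cats{(\mU,V)}$ is isomorphic to the
category of $V$-valued approach spaces. For the quantale $\Delta$ of distance
distribution functions these are the probabilistic approach spaces.

\begin{theorem}
  For every completely distributive quantale $V$, the exact completion of
  $\Cats{(\mU,V)}$ is locally cartesian closed. In particular, this holds for
  the category of probabilistic approach spaces.
\end{theorem}

\begin{proof}
  We verify \eqref{eq:W}. Let $u\ll\widehat U(r\cdot f^\circ)(\fx',\fy)$. For
  $B\in\fy$ put $R_B=\{x\mid u\le r(x,y)\text{ for some }y\in B\}$. By the
  choice of $u$, the sets $f^{-1}(A')\cap R_B$, with $A'\in\fx'$ and $B\in\fy$,
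  are non-empty. They form a filter base, so they belong to an ultrafilter
  $\fx$. Then $Uf(\fx)=\fx'$, and $u\le\widehat Ur(\fx,\fy)$ because each
  $A\in\fx$ meets each $R_B$. Hence
  $u\le(\widehat Ur\cdot(Uf)^\circ)(\fx',\fy)$, and we take the supremum over
  $u$.
\end{proof}

Finally, the powerset monad has the non-flat lax extension
\[
  \widehat Pr(A,B)=\bigwedge_{y\in B}\bigvee_{x\in A}r(x,y),
\]
whose categories are the $V$-valued closure spaces (see \cite{LT16}). It
satisfies \eqref{eq:W} for each surjection $f$, because
$\widehat P(r\cdot f^\circ)(A',B)=\widehat Pr(f^{-1}A',B)$ and
$f(f^{-1}A')=A'$. Corollary~\ref{cor:free} therefore gives:

\begin{theorem}
  If $V$ is a Heyting algebra, then the free completion under small colimits of
  the category of $V$-valued closure spaces is locally cartesian closed.
\end{theorem}

\end{document}
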